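\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pd}{P^{*}_{DP}}

\title{Adding a color to a cover and the\\ dual DP shameful inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaul, Mudrock and Sharma conjectured that the dual DP color function
of a graph $G$ on $n$ vertices satisfies
$\Pd(G,k+1)/(k+1)^n\geq \Pd(G,k)/k^n$ for $k\geq n-1$. We prove this
conjecture for all graphs, and we need only that $k$ is at least the
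maximum degree $\Delta$. The inequality holds one cover at a time:
for $k\geq\Delta$, adjoining an untwisted color to a full $k$-fold
cover multiplies the number of its colorings by at least $(1+1/k)^n$.
The trivial cover gives a new proof of Dong's theorem on the shameful
conjecture of Bartels and Welsh, with $\Delta$ in place of $n-1$.
\end{abstract}

\section{Introduction}

In \cite{BW}, Bartels and Welsh studied the mean number of colors
used by a random proper $n$-coloring of a graph $G$ on $n$ vertices.
They conjectured that this number is smallest when $G$ has no edges.
In terms of the chromatic polynomial $P(G,k)$, this is the case
$k=n-1$ of
\begin{equation}\label{shame}
\frac{P(G,k+1)}{(k+1)^n}\geq \frac{P(G,k)}{k^n},
\end{equation}
which says that an extra color makes a random assignment of colors
at least as likely to be proper. The statement became known as the
\textit{shameful conjecture}. After a slightly weaker estimate by
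Seymour \cite{Seymour}, Dong \cite{Dong} proved \eqref{shame} for all
$k\geq n-1$. Fadnavis \cite{Fadnavis} proved it for
$k+1\geq 36\Delta^{3/2}$, where $\Delta$ is the maximum degree of $G$.
Some condition on $k$ is needed: it is well known that \eqref{shame}
fails for $K_{10,10}$ and $k=2$.

In the DP-coloring of Dvo\v{r}\'ak and Postle \cite{DP}, each edge
carries its own matching of forbidden pairs of colors. When all the
matchings are perfect, this datum is called a full $k$-fold cover.
The smallest number of colorings of such a cover is the DP color
function of Kaul and Mudrock \cite{KM}. The largest is the
\textit{dual DP color function} $\Pd(G,k)$ of Mudrock \cite{Mudrock}.
Kaul, Mudrock and Sharma \cite{KMS} proved the analogue of
\eqref{shame} for the smallest number. For the largest they
conjectured that
\begin{equation}\label{dual}
\frac{\Pd(G,k+1)}{(k+1)^n}\geq \frac{\Pd(G,k)}{k^n}
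\end{equation}
for every graph $G$ and every positive integer $k\geq n-1$
\cite[Conjecture 9]{KMS}.

They verified \eqref{dual} in this range for complete bipartite
graphs \cite[Corollary 11]{KMS}. Watanabe \cite{Watanabe} recently
extended this to chordal bipartite graphs, to bipartite graphs of
treewidth at most two, and to graphs glued from these along vertices
and edges. He records the general conjecture as open. In all these
cases one shows that $\Pd(G,k)=P(G,k)$ and then applies Dong's
theorem. That equality fails in general. Already for $K_4$ the
formula for $\Pd$ depends on the parity of $k$, as Mudrock and
Sharbel \cite{MS} showed.

In this paper we prove \eqref{dual} for every graph and every positive
integer $k\geq\Delta$ (Corollary \ref{Cor:dual}). As $\Delta\leq n-1$,
this settles the conjecture. We do not have to find the covers
attaining the maximum. We take an arbitrary full cover, adjoin a color
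which conflicts only with itself, and show that the number of
colorings grows by a factor of at least $(1+1/k)^n$
(Theorem \ref{thm}).

Two effects compete here. The new color can be used only on an
independent set, which works against the inequality. But some of the
old colors at a vertex are blocked by its neighbors, and this makes
the new color worth more. The danger is that many neighbors block the
same color. For a large complete graph and $k=n-1$, the two effects
balance when a proportion
$$
1-\frac{1}{e-1}=0.418\ldots
$$
of the colors is blocked at every vertex. We control the first effect
by a lower bound for the independence polynomial. It is due to Sah,
Sawhney, Stoner and Zhao \cite{SSSZ} for equal weights and to Lee and
Seo \cite{LS} in general, and we include a proof. We control repeated
blocking by recoloring one neighbor at a time
(\S\ref{Recolor}). Local resampling of this kind is the basis of the
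occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}.
The two estimates are compared in \S\ref{Calc}.

The last section (\S\ref{Cons}) gives the consequences for $\Pd$, for
the chromatic polynomial and for signed graphs. The hypothesis
$k\geq\Delta$ in Theorem \ref{thm} cannot be weakened to
$k\geq 3\Delta/4$ (Example \ref{Idea}). We do not know the best
constant between $3/4$ and $1$, nor the exact range of validity of
\eqref{dual}.

\section{Preliminaries}

Throughout, $G$ is a finite simple graph with vertex set $V$ of size
$n$ and maximum degree $\Delta$. We write $u\sim v$ for adjacent
vertices and $d_v$ for the degree of $v$. The letter $k$ denotes a
positive integer, $[k]=\{1,\dots,k\}$, and logarithms are natural.

\subsection{Covers and their colorings}

\begin{Definition}
A \textit{full $k$-fold cover} $\sigma$ of $G$ assigns to every ordered
pair $u\sim v$ a permutation $\sigma_{uv}$ of $[k]$, with
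$\sigma_{vu}=\sigma_{uv}^{-1}$. A \textit{coloring} of $\sigma$ is a
map $x:V\rightarrow[k]$ such that
$$
x_v\neq\sigma_{uv}(x_u)\qquad\text{whenever } u\sim v.
$$
We let $N(\sigma)$ denote the number of colorings, and $\Pd(G,k)$ the
maximum of $N(\sigma)$ over all full $k$-fold covers. The
\textit{extension} $\sigma^+$ is the full $(k+1)$-fold cover obtained
by letting every $\sigma_{uv}$ fix $k+1$.
\end{Definition}

If every $\sigma_{uv}$ is the identity, then $N(\sigma)=P(G,k)$ and
$N(\sigma^+)=P(G,k+1)$.

Let $x$ be a coloring of $\sigma$. We say that a neighbor $u$ of $v$
\textit{blocks} the color $\sigma_{uv}(x_u)$ at $v$. Let $b_v=b_v(x)$
be the number of distinct colors blocked at $v$, and let $a_v=k-b_v$ be
the number of the remaining, \textit{free}, colors. These numbers
depend only on the colors of the neighbors of $v$. Since $x_v$ is
free, we have
\begin{equation}\label{range}
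1\leq b_v\leq\min(d_v,k-1)\qquad\text{if } d_v\geq 1.
\end{equation}
When $N(\sigma)>0$, we write $\EE$ for the expectation over a uniformly
random coloring of $\sigma$.

\subsection{The independence polynomial}

For nonnegative weights $\lambda=(\lambda_v)_{v\in V}$ let
$$
Z_G(\lambda)=\sum_{I}\ \prod_{v\in I}\lambda_v,
$$
where $I$ runs through the independent sets of $G$, including the
empty set.

\begin{Lemma}\label{Lemma:ext}
If $N(\sigma)>0$, then
$$
\frac{N(\sigma^+)}{N(\sigma)}\geq \EE\, Z_G\big((1/a_v)_{v\in V}\big).
$$
\end{Lemma}
\begin{proof}
A coloring of $\sigma^+$ consists of an independent set $I$, which
receives the color $k+1$, and a coloring of the restriction of $\sigma$
to $G-I$. Fix $I$. For a coloring $x$ of $\sigma$, the numbers $a_v(x)$
with $v\in I$ depend only on $x|_{V\setminus I}$, and exactly
$\prod_{v\in I}a_v(x)$ colorings of $\sigma$ agree with $x$ outside
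$I$. Therefore
$$
\sum_x\ \prod_{v\in I}\frac{1}{a_v(x)}
$$
counts those colorings on $G-I$ which extend to $G$. This is at most
the number of all colorings on $G-I$. Now sum over $I$.
\end{proof}

The next result is the inequality of Lee and Seo \cite{LS}. As in
\cite{SSSZ}, the induction removes a vertex of maximum degree.

\begin{Proposition}\label{Prop:ind}
For all nonnegative weights,
$$
Z_G(\lambda)\geq\prod_{v\in V}\big(1+(d_v+1)\lambda_v\big)^{1/(d_v+1)}.
$$
\end{Proposition}
\begin{proof}
For $y\geq0$ put $A_d(y)=(1+(d+1)y)^{1/(d+1)}$. This is nonincreasing
in $d$. For $d\geq1$ and $t\geq 1$ put
$$
M_d(t)=\Big(\frac{1+d\,t^{d+1}}{d+1}\Big)^{1/d},
$$
so that $A_{d-1}(y)=M_d(A_d(y))$. We have $M_d(1)=1$ and
$$
\frac{M_d(t)}{M_d'(t)}=t\Big(1-\frac{1-t^{-(d+1)}}{d+1}\Big).
$$
The right hand side is positive and nondecreasing in $d$, because
$(1-t^{-m})/m$ is nonincreasing in $m>0$. Integrating $M_d'/M_d$ from
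$1$ to $t$ shows that $M_d(t)$ is nonincreasing in $d$.

We now use induction on $n$. If $G$ has no edges, equality holds.
Otherwise let $w$ be a vertex of degree $\Delta\geq1$, and let $W$
consist of $w$ and its neighbors. Put $t_v=A_{d_v}(\lambda_v)$. We have
$Z_G=Z_{G-w}+\lambda_wZ_{G-W}$. Deleting vertices does not increase
degrees, so induction and the two monotonicity statements give
\begin{equation}\label{indstep}
Z_G(\lambda)\geq
\Big(\lambda_w+\prod_{u\sim w}M_\Delta(t_u)\Big)\prod_{v\notin W}t_v .
\end{equation}
Let $s$ be the geometric mean of the $\Delta$ numbers $t_u$, $u\sim w$.
By H\"older's inequality and then the inequality of arithmetic and
geometric means,
$$
\lambda_w+\prod_{u\sim w}M_\Delta(t_u)
\geq\lambda_w+\frac{1+\Delta s^{\Delta+1}}{\Delta+1}
=\frac{t_w^{\Delta+1}+\Delta s^{\Delta+1}}{\Delta+1}
\geq t_w s^{\Delta}=\prod_{v\in W}t_v .
$$
Together with \eqref{indstep} this completes the induction.
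\end{proof}

\subsection{The gain at a vertex}

For real numbers $d\geq0$ and $0\leq b<k$ we define the \textit{gain}
\begin{equation}\label{gain}
R(d,b)=k(k+1)\left(\frac{1}{d+1}\log\Big(1+\frac{d+1}{k-b}\Big)
-\log\Big(1+\frac1k\Big)\right).
\end{equation}
Notice that $R(0,0)=0$. Lemma \ref{Lemma:ext}, Jensen's inequality
$\log\EE Z\geq\EE\log Z$ and Proposition \ref{Prop:ind} combine to give
the following.

\begin{Corollary}\label{Cor:gain}
If $N(\sigma)>0$, then
$$
\log\frac{N(\sigma^+)}{N(\sigma)}-n\log\Big(1+\frac1k\Big)
\geq\frac{1}{k(k+1)}\sum_{v\in V}\EE\,R(d_v,b_v).
$$
\end{Corollary}

\section{Recoloring a neighbor}\label{Recolor}

In this section $k\geq\Delta$, and $\sigma$ is a full $k$-fold cover
with $N(\sigma)>0$. The gain $R(d_v,b_v)$ is negative when $b_v$ is
much smaller than $d_v$, so we need an upper bound for $d_v-b_v$. Put
$\beta_v=b_v/k$, and for $0\leq\beta<1$ define
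$$
\omega(\beta)=\frac{\beta}{1+\beta},\qquad
\ell(\beta)=\min\Big(\frac{1}{1-\beta},\,3\Big),\qquad
\pi(\beta)=\max(3\beta-2,\,0).
$$
All three functions are nonnegative and nondecreasing.

\begin{Lemma}\label{Lemma:recolor}
For every vertex $v$,
$$
\EE(d_v-b_v)\leq\sum_{u\sim v}
\EE\big(\omega(\beta_v)\ell(\beta_u)+\pi(\beta_u)\big).
$$
\end{Lemma}
\begin{proof}
We may assume that $d_v\geq1$. Let $m(c)$ be the number of neighbors
blocking the color $c$ at $v$. For $u\sim v$ let $m_u(c)$ be the number
of neighbors other than $u$ which do so, and put
$$
r_u=1-\frac{1}{m(c_u)}=\frac{m_u(c_u)}{1+m_u(c_u)},
\qquad\text{where } c_u=\sigma_{uv}(x_u).
$$
The neighbors blocking a given color $c$ contribute $m(c)-1$ to the
sum of the $r_u$. Hence
\begin{equation}\label{sumr}
\sum_{u\sim v}r_u=d_v-b_v .
\end{equation}

Fix $u\sim v$ and condition on the colors of all vertices except $u$.
This determines $a_u$ and the function $m_u$, and $x_u$ is then uniform
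on the $a_u$ colors free at $u$. As $\sigma_{uv}$ is injective, the
conditional expectation of $r_u$ is at most
$$
\min\Big(1,\frac{S_u}{a_u}\Big),\qquad\text{where }
S_u=\sum_{c\in[k]}\frac{m_u(c)}{1+m_u(c)}.
$$
The function $y/(1+y)$ is increasing and concave. There are $b_v$
nonzero numbers $m(c)$, and their sum is $d_v\leq k$. So for every
coloring
$$
S_u\leq\sum_{c\in[k]}\frac{m(c)}{1+m(c)}
\leq\frac{b_vd_v}{b_v+d_v}\leq\frac{b_vk}{b_v+k}=k\,\omega(\beta_v).
$$
Since $a_u=k(1-\beta_u)$, we obtain
\begin{equation}\label{Er}
\EE\,r_u\leq\EE\min\Big(1,\frac{\omega(\beta_v)}{1-\beta_u}\Big).
\end{equation}
Finally, for $y\geq0$ and $0\leq\beta<1$,
\begin{equation}\label{cap}
\min\Big(1,\frac{y}{1-\beta}\Big)\leq y\,\ell(\beta)+\pi(\beta).
\end{equation}
This is clear for $\beta\leq2/3$. For $\beta>2/3$ the right hand side
is the convex combination of $1$ and $y/(1-\beta)$ with weights
$3\beta-2$ and $3(1-\beta)$. The lemma follows from \eqref{sumr},
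\eqref{Er} and \eqref{cap}.
\end{proof}

We will add these inequalities with weights depending on the degree,
in such a way that the terms involving two vertices disappear.

\begin{Definition}\label{Def:cost}
Let $\tau_d=1/2$ for $d\leq k/2$ and $\tau_d=2/5$ for $d>k/2$. Put
$$
\Phi(\beta)=\tfrac25\,\omega(\beta)\ell(\beta)+\tfrac12\,\pi(\beta).
$$
For $0\leq b<k$ and $\beta=b/k$ put
$$
C(d,b)=d\,\Phi(\beta)+3\big(\tau_d-\tfrac25\big)d\,\omega(\beta)
-\tau_d(d-b).
$$
\end{Definition}

Notice that $C(0,0)=0$, that $\Phi$ is nondecreasing, and that
\begin{equation}\label{Phi}
\Phi(\beta)=\frac{2\beta}{5(1-\beta^2)}\qquad\text{for }\beta\leq 2/3.
\end{equation}

\begin{Proposition}\label{Prop:cost}
We have $\sum_{v\in V}\EE\,C(d_v,b_v)\geq0$.
\end{Proposition}
\begin{proof}
Write $\omega_v,\ell_v,\pi_v$ for the values of $\omega,\ell,\pi$ at
$\beta_v$. Multiply the inequality of Lemma \ref{Lemma:recolor} by
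$\tau_{d_v}$ and sum over $v$. Using $\ell_u\leq3$ and
$2/5\leq\tau_{d_v}\leq1/2$ we get
$$
\sum_v\tau_{d_v}\EE(d_v-b_v)\leq
\EE\sum_v\sum_{u\sim v}\Big(\tfrac25\,\omega_v\ell_u
+3\big(\tau_{d_v}-\tfrac25\big)\omega_v+\tfrac12\,\pi_u\Big).
$$
Both $\omega$ and $\ell$ are nondecreasing, so
$\omega_v\ell_u+\omega_u\ell_v\leq\omega_v\ell_v+\omega_u\ell_u$ on
every edge. It follows that
$$
\sum_v\sum_{u\sim v}\omega_v\ell_u\leq\sum_vd_v\,\omega_v\ell_v .
$$
Also $\sum_v\sum_{u\sim v}\pi_u=\sum_vd_v\pi_v$. Substituting these
two relations proves the proposition.
\end{proof}

\section{Calculations at one vertex}\label{Calc}

Here we show that $R$ exceeds $C$ in the range \eqref{range}. No graph
is involved. The only numerical values used are $\log(5/2)>0.9$ and
$\log4>1.38$.

\begin{Lemma}\label{Lemma:quad}
For integers $d\geq1$ and $1\leq b<k$,
$$
R(d,b)\geq b-\frac d2+\frac{b^2-bd+d^2/3}{k+d}\geq b-\frac d2 .
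$$
\end{Lemma}
\begin{proof}
Let $\varphi(t)=\log(1+1/t)$ and $y_j=b-j$ for $j=0,\dots,d$. By
telescoping,
$$
R(d,b)=\frac{k(k+1)}{d+1}\sum_{j=0}^d\big(\varphi(k-y_j)-\varphi(k)\big).
$$
For $y<k$ we have
$$
\varphi(k-y)-\varphi(k)=-\log\Big(1-\frac{y}{k(k+1-y)}\Big)
\geq\frac{y}{k(k+1-y)}.
$$
As $0<k+1-y_j\leq k+d$, this gives
$$
k(k+1)\big(\varphi(k-y_j)-\varphi(k)\big)
\geq y_j+\frac{y_j^2}{k+1-y_j}\geq y_j+\frac{y_j^2}{k+d}.
$$
The mean of the $y_j$ is $b-d/2$. The mean of their squares is
$(b-d/2)^2+d(d+2)/12$, which is at least
$(b-d/2)^2+d^2/12=b^2-bd+d^2/3$.
\end{proof}

\begin{Lemma}\label{Lemma:log}
For $0<\alpha\leq2/3$,
$$
h(\alpha):=\log\Big(1+\frac1\alpha\Big)-1+\frac{2\alpha}{5}
-\Phi(1-\alpha)>0 .
$$
\end{Lemma}
\begin{proof}
Suppose first that $\alpha\geq1/3$, and put $t=1/\alpha\in[3/2,3]$. By
\eqref{Phi},
$$
\Phi(1-\alpha)=\frac15\Big(\frac1\alpha-\frac1{2-\alpha}\Big)
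\leq\frac15\Big(\frac1\alpha-\frac12-\frac\alpha4\Big),
$$
and therefore
$$
h(\alpha)\geq\log(1+t)-\frac t5+\frac{9}{20t}-\frac9{10}.
$$
The derivative of the right hand side with respect to $t$ is
$$
\frac{(2t-3)(3-t)(2t+1)}{20\,t^2(1+t)},
$$
which is nonnegative on $[3/2,3]$. Evaluating at $t=3/2$ gives
$h(\alpha)\geq\log(5/2)-9/10>0$.

Now let $\alpha=1/3-s$ with $0\leq s<1/3$. Then
$\Phi(1-\alpha)=\frac65\omega(2/3+s)+\frac32s$. The function
$\log(1+1/\alpha)$ is convex and $\omega$ is concave. Their tangents at
$s=0$ give
$$
\log\Big(1+\frac1\alpha\Big)\geq\log4+\frac{9s}{4},\qquad
\omega\Big(\frac23+s\Big)\leq\frac25+\frac{9s}{25}.
$$
Hence
$h(\alpha)\geq\log4-\frac{101}{75}-\frac{41}{500}s\geq\log4-1.374>0$.
\end{proof}

\begin{Proposition}\label{Prop:local}
Let $b$ and $d$ be integers with $1\leq b\leq d\leq k$ and $b<k$. Then
$$
R(d,b)>C(d,b).
$$
\end{Proposition}
\begin{proof}
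Put $\beta=b/k$ and note that $k\geq2$. There are three cases.

\medskip\noindent
(i) \textit{Suppose that $d\leq k/2$.} Then $\beta\leq1/2$, so
$\Phi(\beta)\leq8\beta/15$ by \eqref{Phi}. Also $\omega(\beta)\leq\beta$
and $d\beta\leq b/2$. Thus
$$
C(d,b)\leq\Big(\frac8{15}+\frac3{10}\Big)\frac b2-\frac{d-b}2
=\frac{11}{12}\,b-\frac d2,
$$
which is less than $R(d,b)$ by Lemma \ref{Lemma:quad}.

\medskip\noindent
(ii) \textit{Suppose that $d>k/2$ and $\beta\leq1/3$.} Put
$\delta=d/k$ and $\rho=b/d$. By \eqref{Phi} we have
$\Phi(\beta)\leq9\beta/20=9\delta\rho/20$. Lemma \ref{Lemma:quad}
now gives
$$
\frac{R(d,b)-C(d,b)}{d}\geq q(\delta):=
\frac{\delta}{1+\delta}\Big(\rho^2-\rho+\frac13\Big)
+\Big(\frac35-\frac{9\delta}{20}\Big)\rho-\frac1{10}.
$$
For fixed $\rho$ the function $q$ is concave, since
$\rho^2-\rho+1/3>0$. Both
$$
q\Big(\frac12\Big)=\frac{\rho^2}{3}+\frac{\rho}{24}+\frac1{90}
\qquad\text{and}\qquad
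q(1)=\frac12\Big(\rho-\frac7{20}\Big)^2+\frac{13}{2400}
$$
are positive, so $q>0$ on $[1/2,1]$.

\medskip\noindent
(iii) \textit{Suppose that $d>k/2$ and $\beta>1/3$.} Put $a=k-b$ and
$\alpha=a/k<2/3$. For real $y\geq0$ let
$$
H(y)=R(y,b)+\tfrac25(y-b)-y\,\Phi(\beta),
$$
so that $H(d)=R(d,b)-C(d,b)$. We first show that $H(d)\geq H(k)$.
The formula
$$
\frac{1}{y+1}\log\Big(1+\frac{y+1}{a}\Big)=\int_0^1\frac{ds}{a+(y+1)s}
$$
shows that $H$ is convex, so it is enough to check that $H'(k)\leq0$.
With $\psi(t)=\log(1+t)-t/(1+t)$ we have
$$
H'(k)=-\frac{k}{k+1}\,\psi\Big(\frac{k+1}{a}\Big)+\frac25-\Phi(\beta).
$$
The derivative $\psi'(t)=t/(1+t)^2$ is positive for $t>0$ and exceeds
$1/6$ on $[3/2,9/4]$. Since $\psi(3/2)=\log(5/2)-3/5>1/4$, we get
$\psi(t)\geq t/6$ on that interval. It contains $t_0=3(k+1)/(2k)$, and
$(k+1)/a\geq t_0$. Therefore
$$
\frac{k}{k+1}\,\psi\Big(\frac{k+1}{a}\Big)
\geq\frac{k}{k+1}\cdot\frac{t_0}{6}=\frac14 .
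$$
As $\Phi(\beta)\geq\Phi(1/3)=3/20$, it follows that $H'(k)\leq0$.

It remains to show that
$$
\frac{H(k)}{k}=\log\Big(1+\frac1\alpha\Big)
+\log\Big(1+\frac1{a+k}\Big)-(k+1)\log\Big(1+\frac1k\Big)
+\frac{2\alpha}5-\Phi(\beta)
$$
is positive. Since $a\leq k-1$, the second term is at least
$1/(a+k+1)\geq1/(2k)$. The trapezoid bound
$\log(1+1/k)\leq\frac12\big(\frac1k+\frac1{k+1}\big)$ gives
$(k+1)\log(1+1/k)\leq1+1/(2k)$. Hence $H(k)/k\geq h(\alpha)$, which is
positive by Lemma \ref{Lemma:log}.
\end{proof}

\section{The extension of a cover by one color}

The following example shows how the neighbors of a vertex can block
few colors, and why $k$ has to be comparable to the degree.

\begin{Example}\label{Idea}
Let $G=K_n$ and let $k$ be even. Name the colors
$\pm1,\dots,\pm k/2$ and let every $\sigma_{uv}$ be the map
$c\mapsto-c$. A coloring is then an assignment in which no two opposite
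colors occur. Let $N_n$ be the number of these. The new color can be
used at most once, so
$$
N(\sigma^+)=N_n+nN_{n-1}.
$$
For $k=4$ we have $N_n=4\cdot2^n-4$. With $n=5$ this gives
$$
\frac{N(\sigma^+)}{N(\sigma)}=\frac{424}{124}=3.41\ldots,
\qquad\text{while}\qquad\Big(\frac54\Big)^5=3.05\ldots
$$
In general at most one color of each opposite pair is blocked at a
vertex, however large $n$ is. Thus $N_n\geq(k/2)N_{n-1}$ and
$N(\sigma^+)/N(\sigma)\leq1+2n/k$. For $k=6j$ and $n=8j$ the ratio is
at most $11/3$, whereas $(1+1/k)^n$ tends to $e^{4/3}>11/3$. For large
$j$ we therefore have $k>3\Delta/4$ and
$N(\sigma^+)<(1+1/k)^nN(\sigma)$.
\end{Example}

Our main result says that this cannot happen for $k\geq\Delta$.

\begin{Theorem}\label{thm}
Let $G$ be a graph on $n$ vertices with maximum degree $\Delta$, and
let $k\geq\Delta$ be a positive integer. For every full $k$-fold cover
$\sigma$ of $G$,
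$$
\frac{N(\sigma^+)}{(k+1)^n}\geq\frac{N(\sigma)}{k^n}.
$$
Equality holds if and only if $G$ has no edges.
\end{Theorem}
\begin{proof}
If $G$ has no edges, both sides equal $1$. Suppose that $G$ has an
edge. Since $k+1>\Delta$, the cover $\sigma^+$ can be colored greedily.
So $N(\sigma^+)>0$, and we may assume that $N(\sigma)>0$.

At an isolated vertex $R(d_v,b_v)=C(d_v,b_v)=0$. At any other vertex,
\eqref{range} and Proposition \ref{Prop:local} give
$R(d_v,b_v)>C(d_v,b_v)$ for every coloring. By Proposition
\ref{Prop:cost},
$$
\sum_{v\in V}\EE\,R(d_v,b_v)>\sum_{v\in V}\EE\,C(d_v,b_v)\geq0 .
$$
Corollary \ref{Cor:gain} now shows that
$N(\sigma^+)>(1+1/k)^nN(\sigma)$.
\end{proof}

\section{The conjecture of Kaul, Mudrock and Sharma}\label{Cons}

\begin{Corollary}\label{Cor:dual}
For every graph $G$ on $n$ vertices and every positive integer
$k\geq\Delta$,
$$
\frac{\Pd(G,k+1)}{(k+1)^n}\geq\frac{\Pd(G,k)}{k^n},
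$$
with equality if and only if $G$ has no edges. In particular
\cite[Conjecture 9]{KMS} is true.
\end{Corollary}
\begin{proof}
Choose $\sigma$ with $N(\sigma)=\Pd(G,k)$. Its extension is a full
$(k+1)$-fold cover, so $\Pd(G,k+1)\geq N(\sigma^+)$. Theorem \ref{thm}
gives the inequality, and makes it strict if $G$ has an edge. Without
edges both sides equal $1$.
\end{proof}

\subsection{Ordinary colorings}

Theorem \ref{thm} applies to every cover, and its proof did not use
Dong's theorem. The trivial cover therefore gives a new proof of that
theorem.

\begin{Corollary}
The inequality \eqref{shame} holds for every positive integer
$k\geq\Delta$. Equivalently, for every integer $m\geq\max(2,\Delta+1)$,
a uniformly random proper $m$-coloring of $G$ uses on average at least
$m\big(1-(1-1/m)^n\big)$ colors.
\end{Corollary}
\begin{proof}
Take every $\sigma_{uv}$ to be the identity in Theorem \ref{thm}. For
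the reformulation, a given color is absent from a random proper
$m$-coloring with probability $P(G,m-1)/P(G,m)$.
\end{proof}

\subsection{Signed graphs}

Let $\Sigma$ be the graph $G$ with a sign $\epsilon_{uv}=\pm1$ on each
edge. Following Zaslavsky \cite{Zaslavsky}, let $\chi_\Sigma(2j+1)$ be
the number of maps $x:V\rightarrow\{0,\pm1,\dots,\pm j\}$ with
$x_v\neq\epsilon_{uv}x_u$ on every edge. Let $\chi^b_\Sigma(2j)$ be the
number of such maps which omit the value $0$.

\begin{Corollary}
For every positive integer $j$ with $2j\geq\Delta$,
$$
\frac{\chi_\Sigma(2j+1)}{(2j+1)^n}\geq\frac{\chi^b_\Sigma(2j)}{(2j)^n}.
$$
\end{Corollary}
\begin{proof}
The permutations $c\mapsto\epsilon_{uv}c$ of $\{\pm1,\dots,\pm j\}$ form
a full $2j$-fold cover. Its extension is obtained by adjoining the
color $0$, so Theorem \ref{thm} applies.
\end{proof}

\end{document}
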